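\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Skew}{\A\rtimes_\pi S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Skew inverse semigroup rings with arbitrary coefficients]{Simplicity of skew inverse semigroup rings\\ with noncommutative coefficients, with applications\\ to free and hyperbolic groups}
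\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let an inverse semigroup $S$ act partially on a ring $\A$, with s-unital domains. Beuter, Gon\c{c}alves, \"Oinert and Royer determined when $\Skew$ is simple for commutative $\A$. We do this for every $\A$. The ring $\Skew$ is simple if, and only if, $\A$ is $S$-simple, $\Skew$ is nonsingular over $\A$, and every non-zero invariant ideal of the extended centralizer of $\A$ meets the extended centroid. For partial actions of free groups and torsion-free hyperbolic groups, we deduce that simplicity is equivalent to $S$-simplicity together with X-outerness. We also show that no criterion based on $S$-simplicity and the ordinary centralizer of $\A$ can hold in general.
\end{abstract}

\maketitle

\section{Introduction}

Skew inverse semigroup rings, which go back to Exel and Vieira \cite{EV}, include skew group rings, partial skew group rings and Steinberg algebras. Beuter, Gon\c{c}alves, \"Oinert and Royer \cite[Theorem~3.7]{BGOR} proved that if $\A$ is \emph{commutative}, and $\A$ and the domains of the action have local units, then $R=\Skew$ is simple exactly when $\A$ is $S$-simple and maximal commutative in $R$.

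For noncommutative $\A$ there are several partial results. Nystedt \cite{Nystedt} replaced local units by s-units, and showed that $R$ is simple if $\A$ is $S$-simple and contains the centralizer $C_R(Z(\A))$. De Castro, Gon\c{c}alves and Steinberg \cite{CGS} described the ideals of $R$ through induced modules when the domains are unital. For a group $G$, Montgomery's work \cite{Mont} shows that an X-outer action on a $G$-simple ring has a simple skew group ring (see \cite[Theorem~2.3]{Crow}). For hypercentral groups there is a criterion in terms of the centre, due to Jespers \cite{Jespers} and extended to partial actions by Nystedt and \"Oinert \cite{NO}. Crow \cite{Crow} noted that no necessary and sufficient condition was known for general skew group rings, and we know of none in the later literature.

In this article we give such a condition for all $S$ and all $\A$, assuming only that the domains are s-unital (Theorem~\ref{thm:main}). It involves a ring $\E$, which we call the \emph{extended centralizer}. Its elements are germs of $\A$-bimodule maps from essential ideals of $\A$ into $R$. For unital $\A$ the result reads
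\[
R\text{ is simple}\iff R\text{ is nonsingular over }\A\text{, and both }\A\text{ and }\E\text{ are $S$-simple}.
\]
Nonsingularity is automatic when $S$ is a group.

The idea of passing to a centralizer in a ring of quotients comes from the work of Montgomery, Lorenz and Passman \cite{MP,LP,Passman} on crossed products of groups over prime rings. There $\E$ is a twisted group algebra of the X-inner subgroup, and in that case our criterion is essentially what their method gives. We have to work without primeness, without a grading and without invertible homogeneous elements. Nonsingularity is modelled on the vanishing of the singular ideal of a Steinberg algebra \cite{CEPSS,SS}.

Two simpler statements suggest themselves, and we examine both. The first replaces maximal commutativity by X-outerness. This is false in general, but we prove it for all free groups and all torsion-free hyperbolic groups (Theorem~\ref{thm:hyp}). For these groups it gives a converse to Montgomery's theorem. The second replaces $\E$ by $C_R(\A)$. We disprove it by means of a unital $G$-simple ring $\A$ for which $C_R(\A)=Z(\A)$ is a field and $R$ is not simple (Theorem~\ref{thm:counter}). Our general criterion contains the question of which twisted group algebras are simple, as any criterion must (Example~\ref{ex:twisted}). We do not give a group-theoretic answer to that question.

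Section~\ref{sec:prelim} fixes notation and constructs $\E$. In Section~\ref{sec:simple} we characterize the ideal intersection property for a class of rings that need not have any kind of units, and deduce the main theorem. Section~\ref{sec:hyp} treats free and hyperbolic groups, and Section~\ref{sec:counter} contains the counterexample.

\section{Preliminaries}\label{sec:prelim}

Rings are associative and need not be unital. For subsets $X,Y$ of a ring, $XY$ is the additive span of the products. Two additive subgroups \emph{meet} if their intersection is non-zero.

\subsection{Partial actions and the skew inverse semigroup ring}

Let $S$ be an inverse semigroup, with set of idempotents $E(S)$ and natural order $\le$. As in \cite{BGOR}, a \emph{partial action} $\pi$ of $S$ on a ring $\A$ consists of ideals $D_s$ and isomorphisms $\pi_s\colon D_{s^*}\to D_s$ such that
\[
\A=\sum_{e\in E(S)}D_e,\qquad \pi_s(D_{s^*}\cap D_t)=D_s\cap D_{st},\qquad \pi_s\pi_t=\pi_{st}\ \text{ on }D_{t^*}\cap D_{t^*s^*}.
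\]
Then $D_s\subseteq D_{ss^*}$, $\pi_{s^*}=\pi_s^{-1}$, $\pi_e=\id$ for $e\in E(S)$, and $\pi_t$ extends $\pi_s$ if $s\le t$ \cite[Proposition~2.2]{BGOR}. \emph{All partial actions in this article have s-unital domains}: for $a\in D_s$ there is $u\in D_s$ with $ua=a=au$. This is weaker than the standing assumption of local units in \cite{BGOR}. An ideal $J$ is \emph{$S$-invariant} if $\pi_s(J\cap D_{s^*})\subseteq J$ for all $s$. The ring $\A$ is \emph{$S$-simple} if it is non-zero and $0$ and $\A$ are its only $S$-invariant ideals.

The product $(a\delta_s)(b\delta_t)=\pi_s(\pi_{s^*}(a)b)\delta_{st}$ makes $\bigoplus_sD_s\delta_s$ an associative ring \cite[Section~5]{Nystedt}. The ring $\Skew$ is its quotient by the relations $a\delta_s=a\delta_t$, for $s\le t$ and $a\in D_s$. We use the same symbols for elements of the quotient. There is a well-defined additive map $\tau\colon\Skew\to\A$ with $\tau(a\delta_s)=a$ \cite[Lemma~2.3 and Remark~2.5]{BGOR}.

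Most of our arguments use only the following structure, a special case of Nystedt's coherent systems \cite{Nystedt}.

\begin{definition}
A \emph{non-degenerate $S$-system} is a ring $R=\sum_{s\in S}R_s$, with additive subgroups $R_s$, such that $R_sR_t\subseteq R_{st}$, $R_s\subseteq R_t$ whenever $s\le t$, and
\[
xR_{s^*}\ne0\ne R_{s^*}x\qquad\text{for all non-zero }x\in R_s.
\]
Its \emph{base} is the subring $\A=\sum_{e\in E(S)}R_e$. Elements of the $R_s$ are called \emph{homogeneous}. Each $R_s$ is an $\A$-bimodule, and $\A_s:=R_sR_{s^*}$ is an ideal of $\A$.
\end{definition}

\begin{lemma}\label{lem:skew}
The ring $R=\Skew$, with $R_s=D_s\delta_s$, is a non-degenerate $S$-system. Moreover:
\begin{enumerate}[{\rm (a)}]
\item if $x\in R_{s_1}+\dots+R_{s_n}$, then $x\in(\sum_i\A_{s_i})x$ and $x\in x(\sum_i\A_{s_i^*})$;
\item $\tau$ maps the base isomorphically onto $\A$, and we identify the two;
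\item for $a\in D_{s^*}$ there are $x\in R_s$ and $y\in R_{s^*}$ with $\pi_s(a)=xay$;
\item if $\A$ is $S$-simple, then $\A$ is semiprime.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $D_s^2=D_s$, we have $R_sR_{s^*}=D_s\delta_{ss^*}$, and (a) holds for $n=1$ by s-unitality. This also gives non-degeneracy. For general $n$, write $x=\sum x_i$ and choose $u\in\A_{s_1}$ with $ux_1=x_1$. By induction $u'(x-ux)=x-ux$ for some $u'\in\sum_{i>1}\A_{s_i}$. Then $(u+u'-u'u)x=x$. The other side is symmetric.

(b) On the base, $\tau$ is a surjective ring homomorphism. Let $k=\sum a_i\delta_{e_i}$ with $e_i\in E(S)$ and $\sum a_i=0$. For $e\in E(S)$ and $b\in D_e$ we get $(b\delta_e)k=\sum ba_i\delta_{ee_i}=\sum ba_i\delta_e=0$. Hence $k=0$ by (a).

(c) Take $u\in D_{s^*}$ with $ua=a=au$, and put $x=\pi_s(u)\delta_s$ and $y=u\delta_{s^*}$.

(d) The Jacobson radical of an ideal $D$ is $D\cap\operatorname{rad}\A$, so $\operatorname{rad}\A$ is $S$-invariant. If $a=ua$ with $u\in\operatorname{rad}\A$, then $a=0$. By (a), $\operatorname{rad}\A\neq\A$, and so $\operatorname{rad}\A=0$.
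\end{proof}

\subsection{The extended centralizer}

For the rest of this section, $R$ is a non-degenerate $S$-system whose base $\A$ is semiprime. ``Bimodule'' always means $\A$-bimodule. The left and right annihilators in $\A$ of an ideal $J$ of $\A$ coincide, and we denote them by $J^\perp$. We have $J\cap J^\perp=0$. Let $\F$ be the set of \emph{essential} ideals, that is, those with $J^\perp=0$. It is closed under products and finite intersections, and it contains $J\oplus J^\perp$ for every ideal $J$.

\begin{lemma}\label{lem:ore}
\begin{enumerate}[{\rm (a)}]
\item $\A_s^\perp R_s=0=R_s\A_{s^*}^\perp$ for all $s\in S$.
\item For $y\in R$ and $J\in\F$ there is $J'\in\F$ with $J'y\subseteq RJ$ and $yJ'\subseteq JR$.
\item The sets $\{x\in R\mid Jx=0\text{ for some }J\in\F\}$ and $\{x\in R\mid xJ=0\text{ for some }J\in\F\}$ are ideals of $R$ which do not meet $\A$.
\end{enumerate}
\end{lemma}

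\begin{proof}
Part (a) follows from non-degeneracy. For (b), put $J^s=R_sJR_{s^*}+\A_s^\perp$, and let $a\in\A$ satisfy $aJ^s=0$. Non-degeneracy gives $aR_sJ=0$. Thus the subset $R_{s^*}aR_s$ of $\A$ annihilates $J$, and so it is zero. Hence $aR_s=0$, so $a\in\A_s^\perp$. As $a\A_s^\perp=0$ too, we get $a=0$. Thus $J^s\in\F$. By (a), $J^sR_s\subseteq R_sJ$ and $R_sJ^{s^*}\subseteq JR_s$, so a finite intersection of such ideals will do. Part (c) follows from (b).
\end{proof}

\begin{definition}
We call $R$ \emph{nonsingular over $\A$} if both ideals in Lemma~\ref{lem:ore}(c) are zero.
\end{definition}

Assume now that $R$ is nonsingular over $\A$. Recall that a right ideal $D$ of $R$ is \emph{dense} if for all $x,y\in R$ with $x\ne0$ there is $r\in R$ with $xr\ne0$ and $yr\in D$. Since $xR\neq0$ for $x\ne0$, the ring $R$ has a maximal right ring of quotients $Q$ \cite{Utumi}. This is a unital ring containing $R$ with the following properties. Each $q\in Q$ satisfies $qD\subseteq R$ for some dense $D$. If $qD=0$ with $D$ dense, then $q=0$. Every right $R$-module map from a dense right ideal to $R$ is left multiplication by an element of $Q$.

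For $J\in\F$ the right ideal $JR$ is dense, by Lemma~\ref{lem:ore}(b) and nonsingularity. Consequently, for $q\in Q$ and $J\in\F$,
\begin{equation}\label{eq:cancel}
qJ=0\ \text{ or }\ Jq=0\quad\Longrightarrow\quad q=0 .
\end{equation}
(In the second case, apply nonsingularity to $qD\subseteq R$.) For a sub-bimodule $M$ of $R$, put
\[
\widehat M=\{c\in Q\mid ca=ac\text{ for all }a\in\A,\text{ and }cJ\subseteq M\text{ for some }J\in\F\}.
\]
This is an additive group. We have $\widehat M\,\widehat{M'}\subseteq\widehat{MM'}$, because $cc'JJ'=(cJ)(c'J')$.

\begin{definition}
Put $\C=\widehat{\A}$ and $\E_s=\widehat{R_s}$. The \emph{extended centralizer} of $\A$ in $R$ is the unital ring $\E=\C+\sum_{s\in S}\E_s$.
\end{definition}

The subring $\C$ is central in $\E$. Indeed, if $c\in\C$, $d\in\E$ and $a,ca\in\A$, then $cda=(ca)d=dca$, and \eqref{eq:cancel} applies.

\begin{lemma}\label{lem:extend}
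Let $J$ be an ideal of $\A$, let $M$ be a sub-bimodule of $R$, and let $f\colon J\to M$ be a bimodule map. There is a unique $c\in\widehat M$ with $ca=f(a)$ for $a\in J$ and $cJ^\perp=0$.
\end{lemma}

\begin{proof}
After extending $f$ by zero on $J^\perp$, we may assume that $J\in\F$. Let $\sum a_ir_i=0$ with $a_i\in J$ and $r_i\in R$. Then $b\sum f(a_i)r_i=f(b)\sum a_ir_i=0$ for all $b\in J$. So $\sum a_ir_i\mapsto\sum f(a_i)r_i$ is well defined on $JR$, and is left multiplication by some $c\in Q$. Then $ca=f(a)$ for $a\in J$, and $(cb-bc)J=0$ for $b\in\A$. Now use \eqref{eq:cancel}.
\end{proof}

Thus $\E_s$ consists of the germs of bimodule maps from essential ideals to $R_s$, and $\C$ is the usual \emph{extended centroid} of $\A$. For $R=\Skew$, a bimodule map $J\to R_s$ has the form $a\mapsto f(a)\delta_s$, where $f\colon J\to D_s$ is additive, $f(ba)=bf(a)$ and $f(ab)=\pi_s(\pi_{s^*}(f(a))b)$ for $b\in\A$. So $\E_s$ records the extent to which $\pi_s$ is X-inner.

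The inclusion $J\to\A$ gives an idempotent $\eps_J\in\C$, which is non-zero if $J\ne0$. We write $\eps_s$ for $\eps_{\A_s}$. The next lemma is a version of the Miyashita action \cite{Miya}.

\begin{lemma}\label{lem:theta}
For $s\in S$ and $c\in\widehat R$ there is a unique $\theta_s(c)\in Q$ such that
\[
\theta_s(c)x=xc\quad(x\in R_s),\qquad\theta_s(c)\A_s^\perp=0 .
\]
If $c\in\widehat M$, then $\theta_s(c)\in\widehat{M'}$ for $M'=R_sMR_{s^*}$. The map $\theta_s$ is additive and multiplicative, with $\theta_s(1)=\eps_s$, $\theta_s(\C)\subseteq\C$ and $\theta_s(\E_t)\subseteq\E_{sts^*}$.
\end{lemma}

\begin{proof}
The two conditions determine $\theta_s(c)$ on $\A_s\oplus\A_s^\perp$, so it is unique. Let $cJ\subseteq M$ with $J\in\F$. Define a bimodule map $R_sJR_{s^*}\to M'$ by
\[
\textstyle\sum x_ia_iy_i\mapsto z=\sum x_i(ca_i)y_i .
\]
It is well defined. Indeed, if $\sum x_ia_iy_i=0$ and $y\in R_{s^*}$, then $yx_i\in\A$ commutes with $c$, so $yz=cy\sum x_ia_iy_i=0$. Thus $\A_sz=0$. Also $\A_s^\perp z=0$, so $z=0$.

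Let $\theta_s(c)$ be the element given by Lemma~\ref{lem:extend}. It annihilates $\A_s^\perp$. For $x\in R_s$, the element $\theta_s(c)x-xc$ is annihilated on the right by $J\A_{s^*}$ and by $\A_{s^*}^\perp$, so it is zero. The remaining assertions follow from the construction and from uniqueness.
\end{proof}

An ideal $L$ of $\E$ is \emph{$S$-invariant} if $\theta_s(L)\subseteq L$ for all $s$. We call $\E$ \emph{$S$-simple} if $0$ and $\E$ are the only such ideals.

\section{Simplicity of skew inverse semigroup rings}\label{sec:simple}

In the first three results, $R$ is a non-degenerate $S$-system with semiprime base $\A$. We begin with a shortest-element argument, adapted from the proof of \cite[Theorem~3.4]{BGOR}.

\begin{lemma}\label{lem:short}
Suppose that $R$ is nonsingular over $\A$, or that $R=\Skew$. Let $I$ be a non-zero ideal of $R$. Then there are $s_1\in E(S)$ and $s_2,\dots,s_n\in S$ with the following property. Put
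\[
N=\{m\in R_{s_1}\oplus\dots\oplus R_{s_n}\mid m_1+\dots+m_n\in I\},\qquad J=\{m_1\mid m\in N\},
\]
where the direct sum is external. Then $f(m_1)=m_1+\dots+m_n$ defines a non-zero bimodule map from the ideal $J$ of $\A$ to $I$.
\end{lemma}

\begin{proof}
Choose a non-zero $x=x_1+\dots+x_n\in I$, with $x_i\in R_{s_i}$ and $n$ minimal. Suppose that $R_{s_1^*}x=0$, so that $\A_{s_1}x=0$. For $b\in\A_{s_1}^\perp$, the element $bx$ is a sum of $n-1$ homogeneous elements, so it is zero. This is impossible if $R$ is nonsingular. If $R=\Skew$, choose $u\in\A_{s_1}$ with $ux_1=x_1$. Then $x=x-ux$ is a sum of $n-1$ homogeneous elements, which is again impossible.

So $yx\neq0$ for some $y\in R_{s_1^*}$. Replacing $x$ by $yx$ and each $s_i$ by $s_1^*s_i$, we may assume that $s_1\in E(S)$. The map $f$ is well defined because $n$ is minimal, and $f(x_1)=x\ne0$.
\end{proof}

The next lemma does the work that linear independence over the extended centroid does for prime rings.

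\begin{lemma}\label{lem:split}
Let $N$ be a sub-bimodule of the external direct sum $R_{s_1}\oplus\dots\oplus R_{s_n}$, and let $\varphi\colon N\to\A$ be a non-zero bimodule map. Then there are a non-zero ideal $J$ of $\A$ and a bimodule map $\sigma\colon J\to N$ with $\varphi\sigma=\id_J$.
\end{lemma}

\begin{proof}
If $\varphi$ is non-zero on $\{m\in N\mid m_i=0\}$ for some $i$, we use induction on $n$. So assume that $\varphi(m)=0$ whenever some coordinate of $m$ is zero. Let $P=\varphi(N)$, a non-zero ideal of $\A$.

Take $k\in\ker\varphi$, $m\in N$ and $y\in R_{s_i^*}$. Both $k_iy$ and $ym_i$ lie in $\A$, so $(k_iy)m-k(ym_i)\in N$. Its $i$th coordinate is zero. Applying $\varphi$ gives $k_iy\,\varphi(m)=0$. Hence $k_iR_{s_i^*}\subseteq P^\perp$. If moreover $k\in PN$, then $k_iR_{s_i^*}\subseteq P$. In that case $k_iR_{s_i^*}=0$, and so $k_i=0$, for every $i$.

Thus $\varphi$ maps $PN$ bijectively onto $J=P^2\ne0$. Let $\sigma$ be the inverse map.
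\end{proof}

\begin{theorem}\label{thm:iip}
The following two assertions are equivalent:
\begin{enumerate}[{\rm (i)}]
\item every non-zero ideal of $R$ meets $\A$;
\item $R$ is nonsingular over $\A$, and every non-zero $S$-invariant ideal of $\E$ meets $\C$.
\end{enumerate}
When they hold, every non-zero $S$-invariant ideal of $\E$ contains $\eps_J$ for some non-zero ideal $J$ of $\A$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii): Nonsingularity follows from Lemma~\ref{lem:ore}(c). Let $L$ be a non-zero $S$-invariant ideal of $\E$, and put $I=R\cap LR$. This is a right ideal of $R$. It is a left ideal because $ycx=\theta_s(c)yx$ for $y\in R_s$, $c\in L$ and $x\in R$. It is non-zero because $0\ne cJ'\subseteq I$ for $0\neq c\in L$ and a suitable $J'\in\F$.

By (i) there are $c_i\in L$ and $x_i\in R_{s_i}$ with $0\ne\sum_{i=1}^nc_ix_i\in\A$. Apply Lemma~\ref{lem:split} to
\[
\textstyle N=\{m\in\bigoplus_iR_{s_i}\mid\sum c_im_i\in\A\},\qquad\varphi(m)=\sum c_im_i .
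\]
We get a non-zero ideal $J$ and bimodule maps $\sigma_i\colon J\to R_{s_i}$ with $\sum c_i\sigma_i(a)=a$ for all $a\in J$. Let $d_i\in\E_{s_i}$ correspond to $\sigma_i$ under Lemma~\ref{lem:extend}. Then $\sum c_id_i$ acts as the identity on $J$ and annihilates $J^\perp$. Hence $\eps_J=\sum c_id_i\in L$. This proves (ii) and the last assertion.

(ii)$\Rightarrow$(i): Let $I$ be a non-zero ideal of $R$. Then $L=\E\cap\widehat I$ is an ideal of $\E$, and it is $S$-invariant by Lemma~\ref{lem:theta}. We show that $L\neq0$.

Take $N$ and $f\colon J\to I$ from Lemma~\ref{lem:short}. Put $P=\ker f$ and $J_0=J\cap P^\perp$. We have $Pf(J)=f(PJ)=0$ and $P^\perp f(J)=f(P^\perp J)\subseteq f(J_0)$. Since $f\ne0$, nonsingularity forces $J_0\ne0$. Apply Lemma~\ref{lem:split} to the map $m\mapsto m_1$ on $\{m\in N\mid m_1\in J_0\}$. We get a non-zero ideal $J_1\subseteq J_0$ and bimodule maps $\sigma_i\colon J_1\to R_{s_i}$ with $f=\sum\sigma_i$ on $J_1$. Let $c\in\E$ be the sum of the corresponding elements of the $\E_{s_i}$. Then $c(J_1\oplus J_1^\perp)=f(J_1)$. This lies in $I$, and it is non-zero because $J_1\cap P=0$. So $0\ne c\in L$.

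By (ii) there is a non-zero $c'\in L\cap\C$. For a suitable $J'\in\F$ we get $0\ne c'J'\subseteq I\cap\A$.
\end{proof}

In particular, a non-zero system $R$ as above is simple if, and only if, (ii) holds and every non-zero ideal of $\A$ generates $R$ as an ideal. No units are needed for this, and it applies for instance to all crossed products over semiprime rings. We now return to partial actions. The following proposition is essentially contained in \cite{BGOR,Nystedt}.

\begin{prop}\label{prop:Ssimple}
The ring $R=\Skew$ is simple if, and only if, $\A$ is $S$-simple and every non-zero ideal of $R$ meets $\A$.
\end{prop}

\begin{proof}
Suppose that $R$ is simple. Then $\A\neq0$ and the intersection condition is trivial. Let $J$ be a non-zero $S$-invariant ideal of $\A$. By the multiplication rule, $H=\sum_s(J\cap D_s)\delta_s$ is an ideal of $R$. It is non-zero because $J=\A J\subseteq\sum_{e\in E(S)}(J\cap D_e)$. So $H=R$, and $\A=\tau(H)\subseteq J$.

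Conversely, let $I$ be a non-zero ideal of $R$. The non-zero ideal $I\cap\A$ is $S$-invariant by Lemma~\ref{lem:skew}(c). Hence $\A\subseteq I$, and $I=R$ by Lemma~\ref{lem:skew}(a).
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $\pi$ be a partial action, with s-unital domains, of an inverse semigroup $S$ on an arbitrary ring $\A$. Then $\Skew$ is simple if, and only if, the following three conditions hold:
\begin{enumerate}[{\rm (a)}]
\item $\A$ is $S$-simple;
\item $\Skew$ is nonsingular over $\A$;
\item every non-zero $S$-invariant ideal of the extended centralizer $\E$ meets the extended centroid $\C$.
\end{enumerate}
If $\A$ is unital, then {\rm (c)} may be replaced by the condition that $\E$ is $S$-simple.
\end{theorem}

\begin{proof}
Condition (a) makes $\A$ semiprime, by Lemma~\ref{lem:skew}(d). So the equivalence follows from Proposition~\ref{prop:Ssimple} and Theorem~\ref{thm:iip}.

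If $\E$ is $S$-simple, then (c) clearly holds. Conversely, assume (a)--(c) and let $\A$ be unital. By Lemma~\ref{lem:skew}(a), $1_\A$ is the identity of $R$, and hence of $Q$. Let $L$ be a non-zero $S$-invariant ideal of $\E$, and put
\[
J=\{a\in\A\mid a=ca\text{ for some }c\in L\cap\C\}.
\]
This is an ideal of $\A$; for sums, use $c+c'-cc'$. It is non-zero by the last assertion of Theorem~\ref{thm:iip}. Let $a=ca\in J\cap D_{s^*}$, and write $\pi_s(a)=xay$ as in Lemma~\ref{lem:skew}(c). Then $\theta_s(c)\pi_s(a)=xcay=\pi_s(a)$, so $J$ is $S$-invariant. Hence $1\in J$, which means that $1\in L$.
\end{proof}

\begin{definition}
A system $R$ is \emph{X-outer} over its base $\A$ if every bimodule map from an ideal of $\A$ to $R$ takes its values in $\A$. We call $\pi$ X-outer if $\Skew$ is X-outer over $\A$.
\end{definition}

\begin{remark}\label{rem:outer}
The values of such a map commute with $Z(\A)$. So Nystedt's condition $C_R(Z(\A))\subseteq\A$ implies that $\pi$ is X-outer.

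For commutative $\A$, the action is X-outer exactly when $\A$ is maximal commutative in $R=\Skew$. One direction was just noted. For the other, let $x\in C_R(\A)$. Then $a\mapsto ax$ is a bimodule map, and $x\in\A x$.

For a group acting on a unital semiprime ring, bimodule maps from essential ideals to $\A\delta_g$ have the form $a\mapsto aq\delta_g$. Here $q$ lies in the left Martindale ring of quotients and $bq=q\pi_g(b)$ for all $b\in\A$. So we recover the classical notion \cite{Mont,Crow}.
\end{remark}

\begin{corollary}\label{cor:outer}
If $\A$ is $S$-simple and $\pi$ is X-outer, then $\Skew$ is simple.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:short}, every non-zero ideal meets $\A$. Apply Proposition~\ref{prop:Ssimple}.
\end{proof}

The following standard construction shows that condition (c) is of the same difficulty as, or harder than, simplicity of twisted group algebras.

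\begin{example}\label{ex:twisted}
Let $T=\bigoplus_{h\in H}Kv_h$ be a twisted group algebra over a field $K$, with $v_gv_h=t(g,h)v_{gh}$. Let $\A$ be the simple algebra of $H\times H$ matrices over $K$ with finitely many non-zero entries. The regular representation for the cocycle $t^{-1}$ gives invertible monomial matrices $U_h$ with $U_gU_h=t(g,h)^{-1}U_{gh}$. Put $\pi_h(a)=U_haU_h^{-1}$.

Then $a\delta_h\mapsto aU_h\otimes v_h$ is an isomorphism $\A\rtimes_\pi H\to\A\otimes_KT$. The bimodule maps $\A\to\A\otimes_K T$ are the maps $a\mapsto a\otimes x$ with $x\in T$. So $\E\cong T$ and $\C=K$. The ring $\A\rtimes_\pi H$ is simple exactly when $T$ is simple, and $\pi$ is X-outer only if $H$ is trivial.
\end{example}

\section{An application to free and hyperbolic groups}\label{sec:hyp}

In this section we prove the converse of Corollary~\ref{cor:outer} for a large class of groups and inverse semigroups. We need the following known facts.

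\begin{theorem}[Cohen--Lyndon \cite{CL}; Sun \cite{Sun}]\label{thm:CL}
Let $G$ be a free group or a torsion-free hyperbolic group, and let $1\ne h\in G$. The centralizer $Z$ of $h$ is infinite cyclic, and it is also the centralizer of every non-trivial power of $h$. For all sufficiently large $n$, the normal closure $N$ of $k=h^n$ is the free product of the groups $\langle tkt^{-1}\rangle$, where $t$ runs through a suitable left transversal of $ZN$ in $G$.
\end{theorem}

The statement about centralizers is standard. In the hyperbolic case $Z$ is hyperbolically embedded in $G$ \cite[Corollary~2.9]{DGO}, and Sun's theorem gives the decomposition for all sufficiently deep normal subgroups of $Z$.

\begin{lemma}\label{lem:kurosh}
With this notation, every subgroup $N'$ of $N$ is free on a set $B$ such that each $G$-conjugate of $k$ lying in $N'$ is conjugate in $N'$ to an element of $B$.
\end{lemma}

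\begin{proof}
Put $k_t=tkt^{-1}$. Since $G=\bigcup_tNtZ$, each $G$-conjugate of $k$ is conjugate in $N$ to some $k_t$. By the Kurosh subgroup theorem \cite[I.5.5]{Serre}, $N'$ is the free product of a free group and the groups $N'\cap d\langle k_t\rangle d^{-1}$. Here, for each $t$, the element $d$ runs through suitable representatives of $N'\backslash N/\langle k_t\rangle$. Choose $B$ to contain $dk_td^{-1}$ whenever this element lies in $N'$. Every $N$-conjugate of $k_t$ is conjugate in $N'$ to one of the elements $dk_td^{-1}$, and the claim follows.
\end{proof}

Now let $G$ be a group, and let $R=\bigoplus_{g\in G}R_g$ be a graded ring which is a non-degenerate $G$-system with semiprime base $\A=R_1$. Then $R$ is nonsingular over $\A$. Indeed, if $x\in R_g$ and $Jx=0$ with $J\in\F$, then the subset $xR_{g^{-1}}$ of $\A$ is zero, so $x=0$; the other side is symmetric. Moreover $\E=\bigoplus_g\E_g$ is a graded ring with $\E_1=\C$. By Lemma~\ref{lem:extend}, $R$ is X-outer exactly when $\E_g=0$ for all $g\ne1$.

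\begin{lemma}\label{lem:ident}
For $g,h\in G$, $c\in\E$ and $u\in\E_g$ we have
\[
uc=\theta_g(c)u,\qquad\theta_g\theta_h(c)=\eps_g\theta_{gh}(c).
\]
In particular $u=\eps_gu$.
\end{lemma}

\begin{proof}
If $a\in\A$ and $ua\in R_g$, then $uca=(ua)c=\theta_g(c)ua$. This gives the first identity.

For the second, by the uniqueness in Lemma~\ref{lem:theta} it suffices to show that $\theta_{gh}(c)x=x\theta_h(c)$ for $x\in R_g$. Multiplying either side on the right by $y\in R_h$ gives $xyc$. Now let $b\in\A_h^\perp$. Then $x\theta_h(c)b=0$. Also $R_{(gh)^{-1}}xb\subseteq R_{h^{-1}}b=0$, so $\theta_{gh}(c)xb$ is annihilated on the left by $\A_{gh}$. It is annihilated by $\A_{gh}^\perp$ as well, so it is zero. Thus the two sides agree on $\A_h\oplus\A_h^\perp$.
\end{proof}

\begin{lemma}\label{lem:norm}
Suppose that $h\neq 1$, that $\E_h\ne0$, and that the centralizer $Z$ of $h$ is infinite cyclic. Let $n$ be a positive multiple of $[Z:\langle h\rangle]!$. Then there are a non-zero idempotent $\kappa\in\C$ and an element $w\in\kappa\E_{h^n}$, invertible in $\kappa\E$, such that $\theta_z(w)=\eps_zw$ for all $z\in Z$.
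\end{lemma}

\begin{proof}
Take a non-zero $u_0\in\E_h$. The bimodule map $y\mapsto u_0y$ on $\{y\in R_{h^{-1}}\mid u_0y\in\A\}$ is non-zero, by non-degeneracy. By Lemmas~\ref{lem:split} and~\ref{lem:extend} there is $v_0\in\E_{h^{-1}}$ such that $\eta=u_0v_0$ is a non-zero idempotent of $\C$. Put $u=\eta u_0$ and $v=\eta v_0$. Then $uv=\eta$. Since $vu\in\C$ is central, $vu=(vu)uv=u(vu)v=\eta$.

By Lemma~\ref{lem:ident}, $\theta_h(\eta)u=u$ and $\theta_{h^{-1}}(\eta)v=v$. Hence $\theta_{h^{\pm1}}(\eta)\eta=\eta$. Applying $\theta_{h^{\mp1}}$ gives $\eta\,\theta_{h^{\mp1}}(\eta)=\theta_{h^{\mp1}}(\eta)$, and so $\theta_{h^{\pm1}}(\eta)=\eta$. It follows that
\[
\theta_h(u)=\theta_h(u)uv=uuv=u,\qquad\theta_{h^{-1}}(u)=\theta_{h^{-1}}(u)vu=vuu=u .
\]
For $c\in\{\eta,u\}$ and $z\in Z$ we therefore have $\theta_z(c)=\eps_z\theta_{zh}(c)$ and $\theta_{zh}(c)=\eps_{zh}\theta_z(c)$. These imply $\theta_z(c)=\theta_{zh}(c)$.

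So $\eta_z=\theta_z(\eta)$ and $u_z=\theta_z(u)$ depend only on the class of $z$ in the finite group $\Omega=Z/\langle h\rangle$. Each $u_z$ lies in $\E_h$ and is a unit of $\eta_z\E$. The $u_z$ commute with each other, because $u_zu_{z'}=\theta_h(u_{z'})u_z=u_{z'}u_z$. For non-empty $P\subseteq\Omega$ put $\eta_P=\prod_{z\in P}\eta_z\prod_{z\notin P}(1-\eta_z)$. These idempotents are orthogonal. Define
\[
\kappa=\sum_{P\neq\emptyset}\eta_P,\qquad w=\sum_{P\ne\emptyset}\eta_P\Bigl(\prod_{z\in P}u_z\Bigr)^{n/|P|}.
\]
Then $\kappa\eta=\eta\neq0$, and $w\in\E_{h^n}$ is a unit of $\kappa\E$. For $y\in Z$ we have $\theta_y(1)=\eps_y$, $\theta_y(\eta_z)=\eps_y\eta_{yz}$ and $\theta_y(u_z)=\eps_yu_{yz}$. So $\theta_y$ sends the term of $w$ indexed by $P$ to $\eps_y$ times the term indexed by $yP$. Hence $\theta_y(w)=\eps_yw$.
\end{proof}

\begin{theorem}\label{thm:graded}
Let $G$ be free or torsion-free hyperbolic, and let $R$ be a non-degenerate $G$-graded ring with semiprime base $\A$. Then every non-zero ideal of $R$ meets $\A$ if, and only if, $R$ is X-outer over $\A$.
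\end{theorem}

\begin{proof}
The ``if'' statement follows from Lemma~\ref{lem:short}. For the converse, suppose that every non-zero ideal meets $\A$, but that $\E_h\ne0$ for some $h\ne1$. Choose $n$ so that Theorem~\ref{thm:CL} and Lemma~\ref{lem:norm} both apply. Put $k=h^n$ and
\[
L=\sum_{g\in G}\theta_g(w-\kappa)\E .
\]
By Lemma~\ref{lem:ident}, $L$ is a two-sided $G$-invariant ideal of $\E$. It is non-zero, since $w$ and $\kappa$ have different degrees. By Theorem~\ref{thm:iip} it contains a non-zero idempotent $\zeta\in\C$.

Let $\mathfrak m$ be a maximal ideal of $\C$ containing $1-\zeta$. The ring $\overline\E=\E/\mathfrak m\E$ is $G$-graded, and its identity component is the field $\C/\mathfrak m$. Every idempotent of $\C$ maps to $0$ or $1$, and $\zeta$ maps to $1$. Let $w_g$ be the image of $\theta_g(w)$. If $\theta_g(\kappa)$ maps to $0$, then $w_g=0$. Otherwise $w_g$ is a homogeneous unit of degree $gkg^{-1}$. Writing $W$ for the set of non-zero $w_g$, we obtain
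\begin{equation}\label{eq:one}
1\in\sum_{\omega\in W}(\omega-1)\overline\E .
\end{equation}

The set $W$ has two useful properties. First, \emph{an element of $W$ is determined by its degree}. If $w_g,w_{g'}\in W$ have the same degree, then $g'=gz$ with $z\in Z$, and
\[
\theta_g(\eps_z)\theta_g(w)=\theta_g\theta_z(w)=\eps_g\theta_{g'}(w).
\]
As $w_g\ne0$, the idempotent $\eps_g$ maps to $1$. So $w_{g'}$ is $w_g$ or $0$, and hence it is $w_g$.

Second, \emph{$W$ is stable under conjugation by homogeneous units}. If $d$ is such a unit, of degree $g'$, then Lemma~\ref{lem:ident} gives $dw_gd^{-1}=\overline{\eps_{g'}}\,w_{g'g}$. For $w_g\neq0$ this is non-zero, so it equals $w_{g'g}$ and lies in $W$.

Let $\Gamma$ be the group of homogeneous units generated by $W$. Its set of degrees is a subgroup $N'$ of the normal closure of $k$. Take a basis $B$ of $N'$ as in Lemma~\ref{lem:kurosh}. Define a homomorphism $\lambda\colon N'\to\Gamma$ as follows. For $b\in B$, let $\lambda(b)$ be the element of $W$ of degree $b$ if there is one, and any element of $\Gamma$ of degree $b$ otherwise. Then $\lambda(p)$ has degree $p$ for all $p\in N'$.

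Each $\omega\in W$ has degree $pbp^{-1}$ for some $p\in N'$ and $b\in B$. The element $\lambda(p)^{-1}\omega\lambda(p)$ lies in $W$ and has degree $b$, so it equals $\lambda(b)$. Hence $W\subseteq\lambda(N')$.

Finally, define an additive map $\rho\colon\overline\E\to\C/\mathfrak m$ as follows. For $d$ homogeneous of degree $p$, put $\rho(d)=\lambda(p)^{-1}d$ if $p\in N'$, and $\rho(d)=0$ otherwise. Then $\rho(\lambda(p)d)=\rho(d)$ for all $p\in N'$ and $d\in\overline\E$. So $\rho$ vanishes on the right-hand side of \eqref{eq:one}. But $\rho(1)=1$, a contradiction.
\end{proof}

In view of Remark~\ref{rem:outer}, the next result has exactly the form of \cite[Theorem~3.7]{BGOR}, but $\A$ is arbitrary. It applies to $S=G$, and to every $E$-unitary inverse semigroup whose maximal group image embeds in $G$.

\begin{theorem}\label{thm:hyp}
Let $G$ be a free group or a torsion-free hyperbolic group. Suppose that there is a homomorphism $\psi\colon S\to G$ with $\psi^{-1}(1)=E(S)$. Let $\pi$ be a partial action of $S$, with s-unital domains, on any ring $\A$. Then $\Skew$ is simple if, and only if, $\A$ is $S$-simple and $\pi$ is X-outer.
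\end{theorem}

\begin{proof}
The ``if'' statement is Corollary~\ref{cor:outer}. Suppose that $R=\Skew$ is simple. Then $\A$ is $S$-simple, and hence semiprime. Since $s\le t$ implies $\psi(s)=\psi(t)$, the ring $R$ is $G$-graded by the subgroups $\sum_{\psi(s)=g}D_s\delta_s$, with identity component $\A$. This grading is non-degenerate by Lemma~\ref{lem:skew}(a). Now apply Theorem~\ref{thm:graded}.
\end{proof}

\begin{remark}
The conclusion fails for $S=G$ whenever $G$ has a subgroup $H$ isomorphic to $\Z/p\Z$, with $p$ prime, or to $\Z^2$. Such an $H$ has a simple twisted group algebra over $\mathbb Q$, namely $\mathbb Q(2^{1/p})$ or the quantum torus with relation $xy=2yx$. Take the action in Example~\ref{ex:twisted}, and put $D_g=0$ for $g\notin H$. In particular, among hyperbolic groups the criterion of Theorem~\ref{thm:hyp} is valid precisely for the torsion-free ones.
\end{remark}

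\section{An application to skew group rings}\label{sec:counter}

For commutative $\A$, the criterion of \cite{BGOR} refers only to the ordinary centralizer $C_R(\A)$. We show that this cannot be achieved in general, even for a metabelian group acting on a unital ring.

\begin{theorem}\label{thm:counter}
Let $K$ be a field of characteristic different from $2$, and let $G=(\Z/2\Z)\wr\Z$. There is a unital $G$-simple $K$-algebra $\A$ such that $R=\A\rtimes_\pi G$ satisfies $C_R(\A)=Z(\A)=K$ and is not simple.
\end{theorem}

\begin{proof}
Let $X$ be the set of finitely supported functions $x\colon\Z\to\Z_{\ge0}$ such that
\[
\min\{x(i),x(j)\}\le|i-j|\qquad\text{for all }i\ne j .
\]
Lowering the values of an element of $X$ gives an element of $X$. Let $V$ be the vector space with basis $\{v_x\}_{x\in X}$.

For a finite set $U\subseteq\Z$ and $a,b\colon U\to\Z_{\ge0}$, define $e^U_{a,b}\in\End_K(V)$ as follows. Given $x\in X$, let $x'$ agree with $a$ on $U$ and with $x$ elsewhere. Put $e^U_{a,b}v_x=v_{x'}$ if $x|_U=b$ and $x'\in X$, and $e^U_{a,b}v_x=0$ otherwise. Write $p^U_a=e^U_{a,a}$. Let $\A$ be the unital algebra generated by all the $e^U_{a,b}$.

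Define $h_iv_x=(-1)^{x(i)}v_x$ for $i\in\Z$, and let $t$ permute the basis by translating functions one step. These operators generate a copy of $G$. Conjugation by any of them sends each generator of $\A$ to plus or minus a generator. Put $\pi_g(r)=grg^{-1}$.

\emph{$R$ is not simple.} The map $r\delta_g\mapsto rg$ is a unital homomorphism $R\to\End_K(V)$. With $p=p^{\{0\}}_0$, the non-zero element $p\delta_{h_0}-p\delta_1$ lies in its kernel.

\emph{$\A$ is $G$-simple.} Let $r\in\A$ and $x\in X$, and write $rv_x=\sum_y\lambda_yv_y$ with non-zero coefficients. We claim that the following holds for all sufficiently large finite $U\subseteq\Z$. If $z\in X$ vanishes on $U$, then $x+z$ and all the $y+z$ lie in $X$, and
\begin{equation}\label{eq:local}
rv_{x+z}=\sum_y\lambda_yv_{y+z}.
\end{equation}
Indeed, let $x'$ be any finitely supported function and let $U$ contain all points within distance $\max x'$ of its support. Then $x'+z\in X$ if, and only if, $x'\in X$. This proves the claim for the generators, and it passes to linear combinations and products.

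Now let $J$ be a non-zero $G$-invariant ideal. Choose $r\in J$ and $x$ with $rv_x\ne0$, and fix one of the $y$ above. Take $U$ so large that \eqref{eq:local} holds and that $U$ contains the supports of $x$ and of all the $y$. Then
\[
e^U_{0,y|_U}\,r\,e^U_{x|_U,0}=\lambda_yp^U_0,
\]
so $p^U_0\in J$. Hence $p^U_a=e^U_{a,0}\,p^U_0\,e^U_{0,a}\in J$ for every $a$.

Let $U'$ be a translate of $U$ disjoint from $U$, and let $M$ be the diameter of $U\cup U'$. The idempotent $q=\sum_{\max a\le M}p^U_a$ lies in $J$, and so does its translate $q'$ on $U'$. No element of $X$ takes a value greater than $M$ on both $U$ and $U'$. Thus $(1-q)(1-q')=0$, and $1\in J$.

\emph{The centralizer is $K$.} An operator on $V$ that commutes with all the $p^U_a$ is diagonal in the given basis. If it also commutes with all the $e^U_{0,b}$, then it is a scalar. Suppose that $\sum r_g\delta_g$ commutes with $\A$. Then each operator $r_gg$ commutes with $\A$, so $r_g\in Kg^{-1}$. It therefore suffices to show that $g\notin\A$ for all $g\ne1$.

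Write $g=t^n\prod_{i\in F}h_i$ with $F$ finite, and let $\chi_i$ be the indicator function of $\{i\}$. An element of $\A$ changes functions only inside a fixed finite subset of $\Z$. If $n\ne0$, then $g$ moves $v_{\chi_j}$ to $\pm v_{\chi_{j+n}}$ for every $j$, so $g\notin\A$.

If $n=0$, pick $i\in F$. Then $gv_{m\chi_i}=(-1)^mv_{m\chi_i}$ for all $m\ge0$. On the other hand, for $r\in\A$ the coefficient of $v_{m\chi_i}$ in $rv_{m\chi_i}$ is independent of $m$ for large $m$. To see this, let $r$ be a word in generators whose functions $a,b$ are bounded by $M$, and let $m>M$. As the word is applied to $v_{m\chi_i}$, only functions $y$ with $y(i)=m$ and $y(j)\le M$ for $j\ne i$ occur. A generator with $i\in U$ annihilates the corresponding vectors. For the other generators, the condition $\min\{m,y(j)\}\le|i-j|$ does not depend on $m$. So again $g\notin\A$.
\end{proof}

\begin{remark}
The same group $G$ acts by translation on the central simple algebra $\mathcal B=\bigotimes_{g\in G}M_2(K)$. An inner automorphism of $\mathcal B$ fixes all but finitely many tensor factors, so no $g\neq1$ acts by one. Since $\mathcal B$ is simple, it follows that its centralizer in $\mathcal B\rtimes G$ is $K$ and that the action is X-outer. By Corollary~\ref{cor:outer}, $\mathcal B\rtimes G$ is simple.

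Thus $\A$ and $\mathcal B$ are both unital and $G$-simple, and both have centralizer $K$ with the trivial action, yet only one of the two skew group rings is simple. Hence $G$-simplicity of the coefficients and the ordinary centralizer do not determine simplicity. By Jespers' theorem \cite{Jespers}, no example as in Theorem~\ref{thm:counter} exists for a hypercentral group.
\end{remark}

\end{document}
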